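# Sharp off-diagonal heat kernel bounds from arbitrary on-diagonal bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Kim, Kumagai and Wang proved that a bound $\|P_t\|_{1\to\infty}\le\varphi(t)$ for a symmetric Markov semigroup implies an off-diagonal bound, provided $\varphi$ is sufficiently regular. We determine exactly which log-convex rates $\varphi$ have this property, and exactly which give any off-diagonal bound at all. We also sharpen the estimate: it has a smaller exponent, no $\varepsilon$-loss, and the optimal polynomial correction, for local and non-local forms alike. For local forms we prove, with no regularity assumption,
$$p_t(x,y)\le\varphi(t)\exp\Big(-\frac1{4t}\Big(d(x,y)-\frac4\pi\int_0^t\sqrt{-(\log\varphi)'}\Big)_+^2\Big).$$
The constant $4/\pi$ is optimal.

## 1. Introduction

### 1.1 Setting

Let $(\mathcal E,\mathcal F)$ be a regular symmetric Dirichlet form on $L^2(E,m)$, with semigroup $P_t=e^{-tL}$ and Beurling–Deny decomposition
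$$\mathcal E(f):=\mathcal E(f,f)=\int d\Gamma_c(f)+\frac12\iint(f(x)-f(y))^2J(dx,dy)+\int f^2d\kappa .$$
Killing is allowed. Elements of $\mathcal F$ are taken quasi-continuous, and $\mathcal F_b=\mathcal F\cap L^\infty$. Our hypothesis is
$$\|P_t\|_{1\to\infty}\le\varphi(t)\qquad(t>0).\tag{U}$$
An extra factor $e^{\delta t}$ in (U) is handled by passing to $\mathcal E+\delta\|\cdot\|_2^2$.

For $\psi\in\mathcal F_b$ put $P_t^\psi=e^\psi P_te^{-\psi}$. A bound $\|P_t^\psi\|_{1\to\infty}\le M(t)$ means that the heat kernel satisfies
$$p_t(x,y)\le M(t)e^{-|\psi(x)-\psi(y)|}\quad\text{a.e.}$$
If $M$ and $\psi$ are continuous, this holds for all $x,y$ outside one properly exceptional set, independent of $\psi$ and $t$. Indeed, for the kernel of [BBCK, Theorem 3.1], the Chapman–Kolmogorov equation gives $p_t(x,y)\le M(t-2\delta)\,P_\delta e^{-\psi}(x)\,P_\delta e^{\psi}(y)$, and we let $\delta\to0$.

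Let $\Lambda(\psi)^2$ be the least constant such that, for both signs,
$$\Gamma_c(\psi)(dx)+\frac12\int_{y}\big(e^{\pm(\psi(y)-\psi(x))}-1\big)^2J(dx,dy)\le\Lambda(\psi)^2\,m(dx).$$

### 1.2 Previous results

For $\varphi(t)=Ct^{-\nu/2}$, Carlen, Kusuoka and Stroock [CKS] used Davies' method to prove
$$\|P_t^\psi\|_{1\to\infty}\le C_\varepsilon\,\varphi(c_\varepsilon t)\,e^{(1+\varepsilon)t\Lambda(\psi)^2}\qquad(\varepsilon>0).\tag{1}$$
Chen, Kim, Kumagai and Wang [CKKW, Theorems 1.2 and 4.4] extended (1), for forms without killing, to a class of regular rates. Among their assumptions is that, for every large $\lambda$,
$$\prod_{k\ge1}\varphi\big((\lambda-1)\lambda^{-k-1}t\big)^{2^{-k}}\le C_\lambda\varphi(c_\lambda t).\tag{2}$$
To our knowledge this is the best result for general Dirichlet forms; see also the survey [R].

More is known for diffusions.

- Grigor'yan [G] obtained Gaussian bounds on manifolds, with constant $4+\varepsilon$, from on-diagonal bounds at two points. He assumes $\varphi(s)/\varphi(as)\le A\varphi(t)/\varphi(at)$ for all $s<t$ and some $a>1$.
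- Bendikov and Saloff-Coste [BS] treated rates such as $\exp(t^{-\gamma})$ with $\gamma<1$.
- For power rates, Sikora [S] proved $p_t\le Ct^{-\nu/2}(1+d^2/t)^{(\nu-1)/2}e^{-d^2/4t}$.
- Coulhon and Sikora [CS] developed a Phragmén–Lindelöf approach to such bounds.

### 1.3 New results

Call $\varphi:(0,\infty)\to(0,\infty)$ a *profile* if it is nonincreasing and $h=\log\varphi$ is convex. From now on $\varphi$ is a profile. This loses nothing in (U), because $\|P_t\|_{1\to\infty}=\sup_{\|f\|_1\le1}\langle P_tf,f\rangle$ is itself a profile by the spectral theorem. Using right derivatives, put
$$\xi=\sqrt{-h'},\qquad D(t)=\int_0^t\xi(s)\,ds,\qquad n(t)=1+t\xi(t)^2 .$$
The function $\xi$ is nonincreasing, so
$$s\xi(s)^2\le2\big(h(s/2)-h(s)\big).\tag{3}$$
We check in Section 2 that $D$ is finite if and only if $\int_0^1\sqrt{\log^+\varphi(s)/s}\,ds<\infty$. For $\gamma\ge0$ consider the condition that, for some $K$,
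$$n(s)\le K(t/s)^\gamma n(t)\qquad(0<s\le t).\tag{R$_\gamma$}$$

Let $H(\psi)$ be the least constant such that
$$\mu_\psi(dx):=\Gamma_c(\psi)(dx)+\int_y\big(\cosh(\psi(x)-\psi(y))-1\big)J(dx,dy)\le H(\psi)\,m(dx).$$
The average of the two functions $\frac12(e^{\pm u}-1)^2$ is $(\cosh u-1)\cosh u$. Hence
$$H(\psi)\le\tfrac14H(2\psi)\le\Lambda(\psi)^2.\tag{4}$$

**Theorem 1 (no regularity).** *Assume (U), $D<\infty$ and $H=H(\psi)<\infty$. Then for all $s,t>0$,*
$$\|P_t^\psi\|_{1\to\infty}\le\varphi(s)\exp\Big(tH+\sqrt{8H}\,D(s)+\frac{D(s)^2}{t}\Big).$$

**Theorem 2 (sharp form of (1)).** *Assume (U) and $(\mathrm R_\gamma)$ for some $\gamma<1$. There are $C,c>0$, depending only on $K$ and $\gamma$, such that for all $t>0$, all $0<\varepsilon\le1$ and all $\psi$ with $\Lambda(\psi)<\infty$,*
$$\|P_t^\psi\|_{1\to\infty}\le C\,\varphi(c\varepsilon t)\,\frac{\exp\big(tH(\psi)+\varepsilon t\Lambda(\psi)^2\big)}{\sqrt{1+tH(\psi)}} .$$

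The constants do not depend on $\varepsilon$, so we may take $\varepsilon=(1+t\Lambda(\psi)^2)^{-1}$. Since $e^x/\sqrt{1+x}$ increases, for $\varphi(t)=Ct^{-\nu/2}$ we obtain
$$p_t(x,y)\le C't^{-\nu/2}\big(1+t\Lambda(\psi)^2\big)^{(\nu-1)/2}e^{-|\psi(x)-\psi(y)|+t\Lambda(\psi)^2}.\tag{5}$$
This extends Sikora's bound to all regular Dirichlet forms.

For integer $\nu$ the power in (5) is optimal. At antipodal points of the sphere $S^\nu$ one has $p_t\asymp t^{-\nu+1/2}e^{-\pi^2/4t}$ as $t\to0$ [M]. Add unit killing and take $\psi=\frac{\pi}{2t}d(x,\cdot)$.

The replacement of $\Lambda^2$ by $H$ also matters. For the continuous-time simple random walk on $\mathbb Z$ at a fixed time, Theorem 1 gives the true decay $\exp(-(1+o(1))|x|\log|x|)$. The bound (1) gives at most half of this exponent, because an increment $a$ of $\psi$ along an edge forces $\Lambda(\psi)^2\ge\frac12(e^{|a|}-1)^2$. On graphs, the hyperbolic cosine goes back to Davies [D2].

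**Theorem 3 (the conditions are necessary).** *Let $\varphi$ be a profile with $\varphi(0+)=\infty$ and $\varphi(\infty)=0$.*

*(i) If $D\equiv\infty$, there is a birth–death chain without killing that satisfies (U) and has $\sup\{\|P_t^\psi\|_{1\to\infty}:\Lambda(\psi)\le\lambda\}=\infty$ for all $t,\lambda>0$.*

*(ii) The following are equivalent.*

- *(a) $(\mathrm R_\gamma)$ holds for some $\gamma<1$.*
- *(b) Every regular Dirichlet form satisfying (U) satisfies (1).*
- *(c) Every birth–death chain without killing that satisfies (U) and a Nash inequality*
$$c_1\theta(c_2\|f\|_2^2)\le\mathcal E(f)\quad(\|f\|_1\le1),\qquad\theta=-\varphi'\circ\varphi^{-1},$$
*admits a constant $A$ with $\|P_t^\psi\|_{1\to\infty}\le A\varphi(t/A)e^{At\Lambda(\psi)^2}$ for all $t,\psi$.*
- *(d) $\sup_{t>0}D(t)^2/(t\,n(t))<\infty$.*

*(iii) Suppose that $\sqrt t\,\varphi(t)$ is nonincreasing. Then the example in (i) can be taken to be a one-dimensional diffusion. Moreover, (a) holds if and only if every strongly local form satisfying (U) admits a bound $p_t(x,y)\le A\varphi(t/A)e^{-d(x,y)^2/(At)}$.*

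Here $d(x,y)=\sup\{\psi(x)-\psi(y):\psi\in\mathcal F\cap C_b,\ \Gamma_c(\psi)\le m\}$ is the intrinsic distance.

The hypotheses of [CKKW] force $(\mathrm R_\gamma)$ for *every* $\gamma>0$, and Grigor'yan's condition forces $(\mathrm R_0)$; see Section 2. Three examples illustrate the range of the results.

- The rate $t^{-1}\exp(t^{-\gamma})$, $0<\gamma<1$, satisfies $(\mathrm R_\gamma)$ but not (2).
- If $h(t)=1/(t\log^a(1/t))$ near $0$, then $D<\infty$ exactly when $a>2$.
- The profile $\varphi(t)=t^{-1}\exp\sum_{k\ge1}k(1-te^{k^3})_+$ is $t^{-1-o(1)}$ as $t\to0$. It violates (a), since $n$ drops from at least $k$ to at most $3$ at $t=e^{-k^3}$. So the usual Gaussian bound can fail even for an almost polynomial rate.

For local forms there is an exact substitute.

**Theorem 4 (local forms).** *Suppose $D<\infty$. The inequality*
$$p_t(x,y)\le\varphi(t)\exp\Big(-\frac{\big(d(x,y)-\frac4\pi D(t)\big)_+^2}{4t}\Big)\qquad(t>0)\tag{6}$$
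*holds in each of the following cases.*

*(i) $J=0$, (U) holds, and $x,y$ lie outside a properly exceptional set.*

*(ii) $E$ is a complete connected Riemannian manifold and $\sqrt{p_s(x,x)p_s(y,y)}\le\varphi(s)$ for all $s>0$, at the two given points.*

*The constant $4/\pi$ cannot be lowered, even if $\varphi(t)$ and $4t$ are multiplied by an arbitrary universal constant.*

In (ii) one may take $\varphi(s)=\sqrt{p_s(x,x)p_s(y,y)}$. Then (6) is an unconditional inequality on every complete manifold.

Gaussian bounds require locality. The Gaussian reformulation of (1) in [CKKW, Theorem 1.2(iii)] uses $\Lambda(a\psi)=|a|\Lambda(\psi)$. It fails on $\mathbb Z$, where $p_t(0,1)\asymp t$ as $t\to0$. We therefore state the non-local results in terms of $P_t^\psi$.

## 2. The general estimate

Let $a,b,\eta>0$ and $\omega\ge0$. Call $\psi\in\mathcal F_b$ *admissible* with these parameters if, for both signs, all $p\ge2$ and all $0\le f\in\mathcal F_b$,
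$$\mathcal E(e^{\pm\psi}f^{p-1},e^{\mp\psi}f)\ge\frac{2a}p\,\mathcal E(f^{p/2})-\omega_p\|f\|_p^p,\tag{7}$$
where $\omega_2=\omega$ and $\omega_p=b\omega(p/2)^\eta$ for $p>2$. This is the hypothesis on $\psi$ in [CKKW, Theorem 4.4], where the second sign is used in the duality step. Taking $p=2$ and differentiating $\|P_t^\psi f\|_2^2$ gives
$$\|P_t^{\pm\psi}\|_{2\to2}\le e^{\omega t}.\tag{8}$$

**Lemma 5.** *For $p\ge2$ and $0\le f\in\mathcal F_b$,*
$$\mathcal E(e^\psi f^{p-1},e^{-\psi}f)\ge\frac2p\,\mathcal E(f^{p/2})-(p-1)H(\psi)\|f\|_p^p .$$
*In particular, if $H(\psi)<\infty$, then $\psi$ is admissible with $a=\eta=1$, $b=2$ and $\omega=H(\psi)$.*

*Proof.* Put $g=f^{p/2}$ and $r=1-2/p$. Then $f^{p-1}=g^{1+r}$, $f=g^{1-r}$ and $p-1=\frac{1+r}{1-r}$. The killing part of the left side is $\int g^2d\kappa$. By the chain rule and Cauchy–Schwarz, the local part is the integral of
$$(1-r^2)\,d\Gamma_c(g)-2rg\,d\Gamma_c(g,\psi)-g^2d\Gamma_c(\psi)\ge(1-r)\,d\Gamma_c(g)-\frac{g^2}{1-r}\,d\Gamma_c(\psi).$$

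For the jump part write $\alpha=g(x)$, $\beta=g(y)$ and $u=\psi(x)-\psi(y)$. By continuity we may assume $\alpha,\beta>0$. With $w=\log(\alpha/\beta)$, the integrand is
$$\alpha^2+\beta^2-2\alpha\beta\cosh(rw+u)=(\alpha-\beta)^2-4\alpha\beta\sinh^2\frac{rw+u}2 .$$
For $X,Y\ge0$ we have $\sinh(X+Y)\le\sinh X+e^X\sinh Y$, because $\cosh Y\le1+\sinh Y$. Also $\sinh(rX)\le r\sinh X$ and $e^{rX}\le(1+r)\cosh X$. Therefore
$$2\sqrt{\alpha\beta}\,\Big|\sinh\frac{rw+u}2\Big|\le r|\alpha-\beta|+\sqrt{(1+r)(\alpha^2+\beta^2)(\cosh u-1)} .$$
Since $(rX+Y)^2\le rX^2+Y^2/(1-r)$, the integrand is at least
$$(1-r)(\alpha-\beta)^2-(p-1)(\alpha^2+\beta^2)(\cosh u-1).$$
Integrate against the symmetric measure $\frac12J$ and add the three parts. ∎

The next proposition is the Gross–Davies argument [D1, §2.2], parametrized so that no regularity of $\varphi$ is needed.

**Proposition 6.** *Assume (U), and let $\psi$ be admissible. Let $q:(0,s)\to[1,\infty)$ be nonincreasing with $\int_0^s\log q\le at$. Then*
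$$\log\|P_{t/2}^{\pm\psi}\|_{2\to\infty}^2\le\omega t+h(s)+\int_0^s\Big(\frac{\xi^2}q+\frac{b\omega}{a\eta}(q^\eta-1)\Big).$$
*The same bound holds for $\log\|P_t^\psi\|_{1\to\infty}$.*

*Proof.* We may assume that the right side is finite. Since $\|P_{\sigma/2}\|_{2\to\infty}^2\le\varphi(\sigma)$, the logarithmic Sobolev inequality of [D1, Theorem 2.2.3] gives
$$\int g^2\log g^2\,dm\le\sigma\mathcal E(g)+h(\sigma)\tag{9}$$
for $\sigma>0$ and $0\le g\in\mathcal F_b\cap L^1$ with $\|g\|_2=1$. It extends to $\sigma=0$ with $h(0):=h(0+)$.

For $\rho\ge1$ let $S(\rho)$ be the length of the interval $\{q>\rho\}$. Then $h(S(\rho))=h(s)+\int_0^s\xi^2\,\mathbf 1_{\{q\le\rho\}}$. By Fubini's theorem,
$$\int_1^\infty\frac{S}\rho\,d\rho=\int_0^s\log q,\qquad\int_1^\infty\frac{h(S)}{\rho^2}\,d\rho=h(s)+\int_0^s\frac{\xi^2}q,\qquad\int_1^\infty S\rho^{\eta-1}d\rho=\int_0^s\frac{q^\eta-1}\eta.\tag{10}$$

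Fix $\delta>0$ and a nonzero $f\ge0$ in $L^1\cap L^\infty$. Put
$$f_\tau=P_\tau^\psi f,\qquad\tau(\rho)=\delta+\frac t2-\frac1{2a}\int_\rho^\infty\frac{S(r)}r\,dr\ \ge\delta,\qquad\Phi(\rho)=\log\|f_{\tau(\rho)}\|_{2\rho}.$$
The functions $f_\tau$ belong to $\mathcal F_b$, are bounded in $L^1\cap L^\infty$, and are $C^1$ in $L^2$ for $\tau>0$. Thus $\Phi$ is locally Lipschitz. Let $g=f_\tau^\rho/\|f_\tau^\rho\|_2$. For almost every $\rho$,
$$\Phi'(\rho)=\frac1{2\rho^2}\int g^2\log g^2\,dm-\frac{S(\rho)}{2a\rho}\,\frac{\mathcal E(e^\psi f_\tau^{2\rho-1},e^{-\psi}f_\tau)}{\|f_\tau\|_{2\rho}^{2\rho}} .$$
Apply (9) with $\sigma=S(\rho)$ and (7) with $p=2\rho$. The terms containing $\mathcal E(g)$ cancel, leaving
$$2\Phi'(\rho)\le\frac{h(S(\rho))}{\rho^2}+\frac{b\omega}aS(\rho)\rho^{\eta-1}.$$

By (8), $\Phi(1)\le\omega(t/2+\delta)+\log\|f\|_2$. By Hölder's inequality on sets of finite measure, $\log\|f_{t/2+\delta}\|_\infty\le\liminf_{\rho\to\infty}\Phi(\rho)$. Integrate using (10) and let $\delta\to0$. Positivity and density give the bound for $\psi$, and likewise for $-\psi$. The last assertion follows because $P_{t/2}^{-\psi}$ is the adjoint of $P_{t/2}^\psi$. ∎

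**Proof of Theorem 1.** Use Lemma 5 and Proposition 6. If $D(s)=0$, take $q=1$. Otherwise take $q=1+\xi/v$ with $v=\sqrt{2H}+D(s)/t$. Then $\int_0^s\log q\le D(s)/v\le t$, and
$$\int_0^s\Big(\frac{\xi^2}q+2H(q-1)\Big)\le\Big(v+\frac{2H}v\Big)D(s)\le\sqrt{8H}\,D(s)+\frac{D(s)^2}t .\qquad∎$$

The proposition also improves the abstract theorem of [CKKW], which covers singular energy measures.

**Theorem 7.** *Assume (U) and $(\mathrm R_\gamma)$, and let $\psi$ be admissible with $\gamma\eta<1$. There is $c=c(a,b,\eta,\gamma,K)>0$ such that for $t>0$ and $0<\varepsilon\le1$,*
$$\|P_t^\psi\|_{1\to\infty}\le\max_\pm\|P_{t/2}^{\pm\psi}\|_{2\to\infty}^2\le\sqrt e\,\varphi(c\varepsilon t)\,e^{(1+\varepsilon)\omega t}.$$

*Proof.* Fix $\beta\in(\gamma,1/\eta)$. Put $Q=\max\{1,2K/(\beta-\gamma)\}$ and $q(\sigma)=Q(s/\sigma)^\beta$. By $(\mathrm R_\gamma)$, we have $\xi(\sigma)^2\le Kn(s)(s/\sigma)^\gamma/\sigma$. Together with (3), this gives
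$$\int_0^s\frac{\xi^2}q\le\frac{n(s)}2\le\frac12+h(s/2)-h(s).$$
Since $\beta\eta<1$, both $\frac1a\int_0^s\log q$ and $\frac b{a\eta}\int_0^sq^\eta$ are at most $As$ for a constant $A$. Apply Proposition 6 with $s=\varepsilon t/A$. ∎

**Comparison with earlier hypotheses.** In [CKKW], the last paragraph of the proof of Proposition 4.5 reduces to the case where $\theta(r)/r$ is increasing. The reduction changes $\varphi$ only by constants in its value and argument, and it yields a profile satisfying (2).

After rescaling $t$, (2) gives, for some $c\le1$,
$$\sum_{k\ge1}2^{-k}\big(h(\lambda^{-k}t)-h(t)\big)\le C+h(ct)-h(t)\le C'n(ct).$$
All summands are nonnegative. For $s\le ct$, take the least $k$ with $\lambda^{-k}t\le s/2$. Then (3) gives $s\xi(s)^2\le2^{k+1}C'n(ct)$. This is $(\mathrm R_\gamma)$ with $\gamma=\log2/\log\lambda$, which is arbitrarily small. Since the Nash inequality implies (U) [CKKW, Proposition 3.1], Theorem 7 contains their Theorem 4.4.

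For a profile, Grigor'yan's condition gives $(a-1)s\xi(as)^2\le\log A+(a-1)t\xi(t)^2$ for $s<t$. Hence it implies $(\mathrm R_0)$.

**The integral criterion.** If $\int_0^1\sqrt{(h(s)-h(1))/s}\,ds<\infty$, then $D<\infty$ by (3). Conversely, this integral is at most
$$\sum_{k\ge1}2^{-k/2}\big(h(2^{-k})-h(1)\big)^{1/2}\le\sum_{k\ge1}2^{-k/2}\sum_{j=1}^k2^{-j/2}\xi(2^{-j})\le8D(1).$$

## 3. Proof of Theorem 2

The factor $(1+tH)^{-1/2}$ comes from a weighted resolvent estimate in the style of Agmon. It replaces the finite propagation speed used in [S].

**Lemma 8.** *Let $\lambda>0$, $H(\psi)\le\lambda^2$ and $a,d\in\mathbb R$. Put $U=\{\psi\le a\}$ and $V=\{\psi\ge a+d\}$. Then*
$$\|\mathbf 1_VP_t\mathbf 1_U\|_{2\to2}\le\frac{2e^3}{\sqrt\pi}\,\frac{e^{-d+\lambda^2t}}{\lambda\sqrt t}.$$

*Proof.* Choose a $C^1$ function $T$ with $0\le T'\le1$, equal to $0$ on $(-\infty,a+1]$ and to $(d-3)_+$ on $[a+d-1,\infty)$. Let $\chi=T\circ\psi$, so that $\mu_\chi\le\lambda^2m$. For $x\in U\cup V$ we have $T'(\psi(x))=0$ and
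$$|\chi(x)-\chi(y)|\le(|\psi(x)-\psi(y)|-1)_+.$$
Since $\cosh(v-1)-1\le e^{-1}(\cosh v-1)$ for $v\ge1$, it follows that
$$\mu_\chi\le\tfrac12\lambda^2m\quad\text{on }U\cup V.\tag{11}$$

By the Leibniz rule, multiplication by $e^{\pm\chi}$ is bounded on $\mathcal F$. Extend $\mathcal E$ bilinearly to complex functions, and let $\zeta=\lambda+i\sigma$ with $\sigma\in\mathbb R$. We claim that
$$\operatorname{Re}\big[\bar\zeta\,\mathcal E(e^{-\chi}g,e^\chi\bar g)\big]\ge-\frac{|\zeta|^2}\lambda\int|g|^2d\mu_\chi\qquad(g\in\mathcal F).\tag{12}$$
By density we may take $g$ bounded. With $v=\chi(x)-\chi(y)$, the jump integrand is $(A-B)\overline{(A+B)}$, where
$$A=\cosh(v/2)\,(g(x)-g(y)),\qquad B=\sinh(v/2)\,(g(x)+g(y)).$$
We have $|B|^2\le(\cosh v-1)(|g(x)|^2+|g(y)|^2)$ and
$$\operatorname{Re}\big[\bar\zeta(A-B)\overline{(A+B)}\big]\ge\lambda|A|^2-\lambda|B|^2-2|\sigma||A||B|\ge-\frac{|\zeta|^2}\lambda|B|^2 .$$
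The local part is $\Gamma_c(g,\bar g)-|g|^2\Gamma_c(\chi)+2i\operatorname{Im}(\bar g\,\Gamma_c(g,\chi))$. It is estimated in the same way, using Cauchy–Schwarz. The killing part contributes $\lambda\int|g|^2d\kappa\ge0$. This proves (12).

Let $f\in L^2$ vanish outside $U$, and put $u=(L+\zeta^2)^{-1}f$ and $g=e^\chi u$. Then
$$\mathcal E(e^{-\chi}g,e^\chi\bar g)+\zeta^2\|g\|_2^2=\int_Uf\bar g\,dm.$$
Multiply by $\bar\zeta$ and take real parts. By (11) and (12),
$$\tfrac12\lambda|\zeta|^2\,\|g\mathbf 1_{U\cup V}\|_2^2\le|\zeta|\,\|f\|_2\,\|g\mathbf 1_U\|_2 .$$
Hence $\|\mathbf 1_V(L+\zeta^2)^{-1}\mathbf 1_U\|_{2\to2}\le2e^{3-d}/(\lambda|\zeta|)$.

Finally, Cauchy's formula on the parabola traced by $\zeta^2$ gives
$$P_t=\frac1\pi\int_{\mathbb R}\zeta\,e^{t\zeta^2}(L+\zeta^2)^{-1}\,d\sigma .$$
Since $|e^{t\zeta^2}|=e^{t(\lambda^2-\sigma^2)}$, the lemma follows. ∎

Now write $H=H(\psi)$ and $E_j=\{j\le\psi<j+1\}$. Apply Lemma 8 with $a=j+1$ and $d=i-j-1$ when $\tau H\ge1$, and (8) otherwise. This gives, with an absolute constant $C$,
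$$\|\mathbf 1_{E_i}P_\tau^\psi\mathbf 1_{E_j}\|_{2\to2}\le\frac{Ce^{\tau H}}{\sqrt{1+\tau H}}\le\frac{Ce^{tH}}{\sqrt{1+tH}}\qquad(0<\tau\le t,\ \ i,j\in\mathbb Z).\tag{13}$$

Put $s=\varepsilon t/16$, and let $M$ be the largest of the $L^1\to L^2$ norms of $P_s$, $P_s^{2\psi}$ and $P_s^{-2\psi}$. By duality, Lemma 5, Theorem 7 (with its $\varepsilon$ equal to $1$) and (4),
$$M^2\le\sqrt e\,\varphi(2cs)\,e^{4sH(2\psi)}\le\sqrt e\,\varphi(c\varepsilon t/8)\,e^{\varepsilon t\Lambda(\psi)^2}.$$

On $E_i\times E_j$, the kernel of $P_s^\psi$ is at most $e^{1-|i-j|}$ times the kernel of $P_s^{2\psi}$ if $i\ge j$, and at most $e^{1-|i-j|}$ times that of $P_s$ if $i<j$. The symmetric statement holds for $-\psi$. Splitting $f$ over the sets $E_j$, we get
$$\sum_i\|\mathbf 1_{E_i}P_s^{\pm\psi}f\|_2\le CM\|f\|_1 .$$
Combining this with (13),
$$|\langle P_t^\psi f,g\rangle|=|\langle P_{t-2s}^\psi P_s^\psi f,P_s^{-\psi}g\rangle|\le C'M^2\frac{e^{tH}}{\sqrt{1+tH}}\,\|f\|_1\|g\|_1 .$$
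This proves Theorem 2. ∎

## 4. Proof of Theorem 3

Here $\varphi$ is a decreasing bijection of $(0,\infty)$. For $j\in\mathbb Z$ define $t_j$ by $h(t_j)=j$, and put $\ell_j=\sqrt{t_{j-1}-t_j}$. Since $\int_{t_j}^{t_{j-1}}\xi^2=1$, monotonicity of $\xi$ and Cauchy–Schwarz give
$$\xi(t_{j-1})\le\frac1{\ell_j}\le\xi(t_j),\qquad\sum_{j>k}\ell_j^2=t_k,\qquad\sum_{j>k}\ell_j\ge D(t_k).\tag{14}$$
In particular, $\ell_j$ is nonincreasing in $j$.

### Two models

Each model is a union of cells $I_j$, $j\in\mathbb Z$, with $m(I_j)=e^{-j}$ and $\mathcal E=\sum_j\mathcal E_j$.

- **Chain.** Here $I_j=\{j\}$ and $\mathcal E_j(f)=e^{-j}\ell_j^{-2}(f(j)-f(j-1))^2$.
- **Diffusion.** This model is used only when $\sqrt t\,\varphi(t)$ is nonincreasing. The cells are consecutive intervals $I_j=(x_{j-1},x_j]$ of length $\ell_j$. The measure $m$ is uniform on each cell, and $\mathcal E_j(f)=\int_{I_j}f'^2\,dm$.

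Compactify the end $j\to+\infty$ by one point of measure zero. Close the form on the functions (Lipschitz, for the diffusion) that vanish on $I_j$ for all very negative $j$ and are constant near the added point. This gives a regular Dirichlet form without killing. The diffusion is strongly local.

### The on-diagonal bound

Let $b_k=\ell_{k+1}$ for the chain and $b_k=\sup_{j\le k}e^{j-k}\ell_j$ for the diffusion. In both cases $b_k\ge\ell_i$ for $i>k$, and
$$\sum_{l\ge k}b_l^2\le C_1t_k.\tag{15}$$
For the chain this is (14). For the diffusion, $t_je^{2j}$ is nondecreasing in $j$ and $\ell_j^2\le t_{j-1}$, so $b_k^2\le e^2t_k$. Then (15) follows by summing
$$b_l^2\le e^{2(k-l)}b_k^2+\sum_{j=k+1}^le^{2(j-l)}\ell_j^2 .$$

Let $f\in\mathcal F$ with $\|f\|_1\le1$, and let $M_k$ be the supremum of $|f|$ on $\bigcup_{j\le k}I_j$. Then
$$M_k\le e^k+e^{k/2}b_k\sqrt{\mathcal E(f)}.$$
For the chain, $M_k\le e^k$ is immediate. For the diffusion, each point of $I_j$, $j\le k$, lies in a subinterval $I$ of mass $e^{-k}$ and length $|I|=e^{j-k}\ell_j$. On it, $|f|\le e^k\int_I|f|\,dm+|I|e^k\int_I|f'|\,dm$, and Cauchy–Schwarz gives the claim.

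The cells with $j\le k$ contribute at most $M_k$ to $\|f\|_2^2$. The variation of $f$ across the $i$-th cell or edge is at most $e^{i/2}\ell_i\sqrt{\mathcal E_i(f)}$. So, for $j>k$,
$$e^{-j/2}\sup_{I_j}|f|\le e^{-j/2}M_k+b_k\sum_{i=k+1}^je^{-(j-i)/2}\sqrt{\mathcal E_i(f)} .$$
Take $\ell^2$ norms over $j>k$ and use Young's inequality. With an absolute constant $C_0$, we obtain
$$\|f\|_2^2\le C_0\big(e^k+b_k^2\,\mathcal E(f)\big)\qquad(k\in\mathbb Z).$$
Consequently,
$$2C_0e^k\le\|f\|_2^2<2C_0e^{k+1}\quad\Longrightarrow\quad\mathcal E(f)\ge\frac{\|f\|_2^2}{2C_0b_k^2}.\tag{16}$$
For the chain, the right side is at least $e^k\xi(t_k)^2=\theta(e^k)$. Since $\theta$ is increasing, this is the Nash inequality in (c).

Now apply Nash's argument in either model. By (16), the decreasing function $t\mapsto\|P_tf\|_2^2$ spends time at most $C_0b_k^2$ in $[2C_0e^k,2C_0e^{k+1})$. By (15), it is at most $2C_0e^k$ at time $C_0C_1t_k$. Therefore
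$$\|P_{2C_0C_1t}\|_{1\to\infty}\le2eC_0\,\varphi(t)\qquad(t>0).$$

Replacing $(m,\mathcal E)$ by $(\alpha m,\alpha\beta\mathcal E)$ changes the kernel to $\alpha^{-1}p_{\beta t}$ and $\Lambda^2$ to $\beta\Lambda^2$. So (U) holds exactly after such a rescaling. The other properties in Theorem 3 are unaffected apart from their constants, so we continue with the unscaled models.

### The off-diagonal lower bound

**Lemma 9.** *In either model, if $s,t,\lambda>0$ and $\lambda^2\le n(s)/(8s)$, then*
$$\sup\big\{\|P_t^\psi\|_{1\to\infty}:\psi\in\mathcal F\cap C_b,\ \Lambda(\psi)^2\le2\lambda^2\big\}\ge\frac{\varphi(s)}6\exp\Big(\lambda\big(D(s)-\sqrt s\big)-3t\xi(s)^2\Big).$$

*Proof.* Choose $k$ with $t_k\le s<t_{k-1}$. Let $u=1$ on $I_j$ for $j\ge k$, and $u=0$ on $I_j$ for $j<k-1$. On $I_{k-1}$, let $u=1$ for the chain and $u(x)=\sin\frac{\pi(x-x_{k-2})}{2\ell_{k-1}}$ for the diffusion. For $0\le v\in\mathcal F$, direct computation for the chain and integration by parts for the diffusion give
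$$\mathcal E(u,v)\le\frac{\pi^2}{4\ell_{k-1}^2}\langle u,v\rangle\le3\xi(s)^2\langle u,v\rangle .$$
Differentiating $\langle u,P_tw\rangle$ for $w\ge0$, we conclude that $P_tu\ge e^{-3t\xi(s)^2}u$.

Fix $N>k$. Let $\psi$ vanish on the cells $j\le k$, increase by $\lambda\ell_j$ across the $j$-th cell or edge for $k<j\le N$, and be constant afterwards. For the diffusion it increases linearly.

By (14), for $j>k$ we have $\ell_j^{-2}\ge\max\{\xi(s)^2,1/s\}\ge n(s)/(2s)$, so $\lambda\ell_j\le\frac12$. Since $(e^x-1)^2\le2x^2$ for $|x|\le\frac12$, we get $\Lambda(\psi)^2\le2\lambda^2$. Moreover,
$$\|e^\psi u\|_1\le e^{1-k}+\sum_{j\ge k}e^{-j+(j-k)/2}\le6e^{-k}\le\frac6{\varphi(s)} .$$
On $I_{N+1}$,
$$P_t^\psi(e^\psi u)=e^\psi P_tu\ge\exp\Big(\lambda\sum_{j=k+1}^N\ell_j-3t\xi(s)^2\Big).$$
Let $N\to\infty$ and use (14). Finally, $D(s)-D(t_k)\le\sqrt s$ by Cauchy–Schwarz. ∎

### Conclusion

Part (i) follows from Lemma 9 by taking $s$ small. For part (ii), (a)⇒(b) follows from Lemma 5, Theorem 7 and (4), and (b)⇒(c) is trivial.

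For (c)⇒(d), apply Lemma 9 to the chain with $t=As$ and $\lambda^2=n(s)/(8s)$. This gives
$$\lambda\big(D(s)-\sqrt s\big)\le\log(6A)+\big(3A+A^2/4\big)n(s),$$
and (d) follows because $n\ge1$.

For (d)⇒(a), let $\tilde D(t)=\int_0^t\sqrt{n(s)/s}\,ds$. The integrand is decreasing, so for some $B\ge2$,
$$\sqrt{tn(t)}\le\tilde D(t)\le D(t)+2\sqrt t\le B\sqrt{tn(t)}.$$
The right side equals $Bt\tilde D'(t)$ almost everywhere. Hence $\tilde D(s)\le(s/t)^{1/B}\tilde D(t)$ for $s\le t$. It follows that $n(s)\le B^2(t/s)^{1-2/B}n(t)$, which is (a).

For part (iii), Lemma 9 applies to the diffusion too. For strongly local forms, (1) gives the Gaussian bound on replacing $\psi$ by $a\psi$ and optimizing in $a$. Conversely, the Gaussian bound gives $\|P_t^\psi\|_{1\to\infty}\le A\varphi(t/A)e^{At\Lambda(\psi)^2/4}$ for continuous $\psi$. The proof of (c)⇒(d), applied to the diffusion, then yields (d). ∎

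## 5. Proof of Theorem 4

We follow Coulhon and Sikora in using the Phragmén–Lindelöf principle. The new step is a holomorphic change of time adapted to $\varphi$. It is suggested by work of Keldysh and Nikolskii on singular inner functions in weighted Bergman spaces, where the integral $\int_0\sqrt{\log\varphi(s)/s}\,ds$ is also critical; see [BEH]. A related integral bounds the diameter under entropy–energy inequalities [Ba].

We use [CS, Proposition 2.2] in the following form. If $G$ is holomorphic on $\operatorname{Re}w>0$, $|G|\le1$, and $|G(w)|\le Ae^{-cw}$ for real $w>0$, then $|G(w)|\le e^{-c\operatorname{Re}w}$.

**Lemma 10.** *Let $D<\infty$ and $d\ge0$. Let $F$ be holomorphic on $\operatorname{Re}z>0$, with*
$$|F(z)|\le\varphi(\operatorname{Re}z),\qquad\limsup_{s\downarrow0}4s\log|F(s)|\le-d^2 .$$
*Then $|F(t)|\le\varphi(t)\exp\big(-(d-\frac4\pi D(t))_+^2/(4t)\big)$ for all $t>0$.*

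*Proof.* Fix $t$. We may assume $\delta:=d-\frac4\pi D(t)>0$. For $\operatorname{Re}w>0$ and $0<\sigma<t$, put
$$A_\sigma(w)=\frac2\pi\int_0^{\xi(\sigma)}\frac{w\,dy}{w^2+y^2}.$$
The integrand has positive real part, and its integral over $(0,\infty)$ is $\pi/2$. Hence $0\le\operatorname{Re}A_\sigma\le1$, and $|1-A_\sigma(w)|\le C/(1+\xi(\sigma))$ locally uniformly in $w$. Since $D(t)<\infty$, the functions
$$Z(w)=\frac\delta{2w}+\int_0^tA_\sigma(w)\,d\sigma,\qquad W(w)=h(t)+\int_0^t\xi(\sigma)^2\big(1-A_\sigma(w)\big)d\sigma$$
are holomorphic on $\operatorname{Re}w>0$.

Fix $w$, and let $\rho(\sigma)=\operatorname{Re}A_\sigma(w)$ and $a=\int_0^t\rho$. Then $\operatorname{Re}Z(w)>a\ge0$. We have $\int_a^t\rho=\int_0^a(1-\rho)$ and $\xi$ is nonincreasing, so $\int_a^t\xi^2\rho\le\int_0^a\xi^2(1-\rho)$. Therefore
$$h(\operatorname{Re}Z(w))\le h(t)+\int_a^t\xi^2\le h(t)+\int_0^t\xi^2(1-\rho)=\operatorname{Re}W(w).$$
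Thus $G=(F\circ Z)\,e^{-W}$ is holomorphic and $|G|\le1$.

For real $w>0$ we have $A_\sigma=\frac2\pi\arctan\frac{\xi(\sigma)}w$ and $1-A_\sigma=\frac2\pi\arctan\frac w{\xi(\sigma)}$. Since $\arctan x\le x$,
$$\frac\delta{2w}\le Z(w)\le\frac d{2w},\qquad h(t)\le W(w)\le h(t)+\frac2\pi wD(t).\tag{17}$$
The hypothesis on $F$ now gives $\limsup_{w\to+\infty}w^{-1}\log|G(w)|\le-d/2$. Applying the Phragmén–Lindelöf principle for each $c<d/2$, we get $|G(w)|\le e^{-dw/2}$ for all $w>0$.

By (17) and continuity, there is $w\ge\delta/(2t)$ with $Z(w)=t$. At this point,
$$\log|F(t)|\le W(w)-\frac{dw}2\le h(t)-\frac{\delta w}2\le h(t)-\frac{\delta^2}{4t}.\qquad∎$$

**Case (i).** Let $\Gamma_c(\psi)\le m$ and $d>0$. Take $f,g\in L^1\cap L^2$ of unit $L^1$ norm, vanishing outside $\{\psi\le a\}$ and $\{\psi\ge a+d\}$ respectively. Put $F(z)=\langle e^{-zL}f,g\rangle$. By the spectral theorem,
$$|F(z)|\le\|P_{\operatorname{Re}z/2}f\|_2\,\|P_{\operatorname{Re}z/2}g\|_2\le\varphi(\operatorname{Re}z).$$
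Since $J=0$, we have $H(\lambda\psi)\le\lambda^2$. So (8) with $\lambda=d/(2s)$ gives $|F(s)|\le e^{-d^2/4s}\|f\|_2\|g\|_2$.

Apply Lemma 10 for all rational $a,d$. We obtain (6) almost everywhere, with $|\psi(x)-\psi(y)|$ in place of $d(x,y)$. Equivalently,
$$\|P_t^{\lambda\psi}\|_{1\to\infty}\le\varphi(t)\exp\big(\lambda^2t+\tfrac4\pi\lambda D(t)\big)\qquad(\lambda\ge0).$$
By Section 1.1, the corresponding kernel bounds hold outside a single exceptional set for all continuous $\psi$. Optimizing over $\psi$ and $\lambda$ gives (6).

**Case (ii).** Take $F(z)=p_z(x,y)$. With $s=\operatorname{Re}z$,
$$p_z(x,y)=\big\langle e^{-i(\operatorname{Im}z)L}p_{s/2}(x,\cdot),\,p_{s/2}(y,\cdot)\big\rangle,$$
so $|F(z)|\le\sqrt{p_s(x,x)p_s(y,y)}\le\varphi(s)$. Varadhan's formula $4s\log p_s(x,y)\to-d(x,y)^2$ (see [N]) supplies the other hypothesis of Lemma 10.

**Optimality of $4/\pi$.** Consider the unit sphere $S^{N+1}$. We normalize its measure, which multiplies both sides of (6) by the same factor. The eigenvalues are $l(l+N)$, $l\ge0$, with multiplicity at most $2B_l$, where
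$$B_l=\binom{N+l}l\le e^{NS(l/N)},\qquad S(x)=(1+x)\log(1+x)-x\log x .$$

Fix $\varepsilon>0$. By dominated convergence, $\sum_lB_l^{-\varepsilon}\le2$ for large $N$. Then (U) holds with the profile
$$\varphi_N(t)=4\exp\Big((1+\varepsilon)N\,h_*\Big(\frac{Nt}{1+\varepsilon}\Big)\Big),\qquad h_*(\tau)=\sup_{x\ge0}\big(S(x)-\tau x(1+x)\big).$$
The maximizer satisfies $\tau=\log(1+1/x)/(1+2x)$, and $-h_*'(\tau)=x(1+x)$. Computing the area under the graph of $\sqrt{-h_*'}$ along the other axis and substituting $x=\sinh^2u$, we find
$$\int_0^\infty\sqrt{-h_*'}\,d\tau=\int_0^\infty\tau(x)\,d\sqrt{x(1+x)}=2\int_0^\infty\log\coth u\,du=\frac{\pi^2}4 .$$
Hence the function $D$ associated with $\varphi_N$ is bounded by $(1+\varepsilon)\pi^2/4$.

Fix $t>0$ and let $N\to\infty$. Since $0\le h_*(\tau)\le\sup_x(S(x)-\tau x)=-\log(1-e^{-\tau})$, we have $\varphi_N(t)\to4$. Also,
$$|p_t(x,y)-1|\le2\sum_{l\ge1}B_le^{-tNl}=2\big((1-e^{-tN})^{-N-1}-1\big)\to0 .$$

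Suppose that $p_t(x,y)\le C\varphi(t)\exp(-(d(x,y)-\alpha D(t))_+^2/(Ct))$ held universally with some $0\le\alpha<4/\pi$. Choose $\varepsilon$ so that $\delta=\pi-\alpha(1+\varepsilon)\pi^2/4>0$. At antipodal points, letting $N\to\infty$ gives $1\le4Ce^{-\delta^2/(Ct)}$ for every $t>0$. This is false for small $t$. ∎
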